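# A short proof of existence and non-existence for the collision-induced breakage equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri and Laurençot constructed mass-conserving weak solutions of the collision-induced breakage equation with kernel $x^\alpha y^\beta+x^\beta y^\alpha$, $0\le\alpha\le\beta\le1$. We give a short proof of their theorem, with the same existence time and slightly weaker hypotheses. The approximate solutions are explicit Euler iterates. Their uniform integrability, including at size zero, follows from one inequality of the form $\omega(r^2)\le\frac12\omega(r)+o(1)$. We also give a short proof of non-existence for $\alpha<0$, valid for general daughter distributions and without assuming mass conservation.

## 1. Setting and results

Integrals without limits are over $(0,\infty)$, and $|E|$ is the Lebesgue measure of a measurable set $E\subset(0,\infty)$. Put
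$$X=L^1\big((0,\infty),(1+x)\,dx\big),\qquad \langle\phi,u\rangle=\int\phi u\,dx,\qquad M_m(u)=\int x^m u\,dx .$$
The collision-induced breakage equation without mass transfer is
$$\partial_t f=Q_K(f),\qquad f(0)=f^{in},$$
where
$$Q_K(u)(z)=\iint q(z,x,y)K(x,y)u(x)u(y)\,dx\,dy-u(z)\int K(z,y)u(y)\,dy .$$
The collision kernel $K\ge0$ is symmetric and measurable. The measurable function $q\ge0$ gives the distribution of fragments of a particle of size $x$ hit by a particle of size $y$. Throughout, we assume that for some $\beta_0>2$ and all $x,y>0$,
$$q(z,x,y)=0\ \text{ for } z>x,\qquad \int z\,q(z,x,y)\,dz=x,\qquad \int\big[q(z,x,y)+q(z,y,x)\big]dz\le\beta_0. \tag{1}$$
We also assume throughout that $0\le f^{in}\in X$ and $\varrho:=M_1(f^{in})>0$. Write
$$D\phi(x,y)=\int\phi(z)q(z,x,y)\,dz-\phi(x).$$

A **weak solution** on $[0,T)$ is a non-negative, weakly continuous map $f:[0,T)\to L^1(0,\infty)$ with $M_1(f)\in L^\infty(0,T)$ and the following properties. For each $t<T$, the function $K(x,y)f(s,x)f(s,y)$ is integrable on $(0,t)\times(0,\infty)^2$, and
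$$\langle\phi,f(t)\rangle=\langle\phi,f^{in}\rangle+\int_0^t\!\!\iint D\phi(x,y)\,K(x,y)f(s,x)f(s,y)\,dx\,dy\,ds \tag{2}$$
for every bounded measurable $\phi$.

This is Definition 1.2 of [GL]. Our $q$ is their $\bar b$, and (1) collects their assumptions of local mass conservation, no mass transfer and a bounded number of fragments. Their weak form contains $\frac12[D\phi(x,y)+D\phi(y,x)]$, which gives (2) because $K$ is symmetric. All references to [GL] are to the arXiv text.

### The main theorem

For existence we assume
$$\varepsilon(r):=\sup\Big\{\int_E q(z,x,y)\,dz:\ x,y>0,\ |E|\le rx\Big\}\longrightarrow0\quad\text{as } r\to0. \tag{3}$$

**Theorem 1 (existence).** *Assume (3). Let $0\le\alpha\le\beta\le1$, $\lambda=\alpha+\beta$, and $K(x,y)\le x^\alpha y^\beta+x^\beta y^\alpha$. Set*
$$T_*=\infty\quad\text{if }\lambda\ge1,\qquad T_*=\frac{M_0(f^{in})^{\lambda-1}}{(1-\lambda)(\beta_0-2)\varrho^\lambda}\quad\text{if }\lambda<1 .$$
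*There is a weak solution $f$ on $[0,T_*)$ such that, for all $t<T_*$ and all $m>1$,*
$$M_1(f(t))=\varrho,\qquad M_m(f(t))\le M_m(f^{in}).$$

This contains all three parts of the main theorem of Giri and Laurençot [GL, Theorem 1.4]. They take $K=x^\alpha y^\beta+x^\beta y^\alpha$, with $\alpha\ge0$ assumed when $\lambda<1$ and automatic when $\lambda\ge1$. In place of (3), they assume for some $p\in(1,2)$ that
$$\int q(z,x,y)^p\,dz\le \tfrac12B_p\,x^{1-p}. \tag{4}$$
By Hölder's inequality, (4) gives $\varepsilon(r)\le(B_p/2)^{1/p}r^{1-1/p}$, so it implies (3). The converse fails: for $q=x^{-1}g(z/x)$, condition (3) needs only $g\in L^1(0,1)$, whereas (4) needs $g\in L^p(0,1)$.

### The complementary results

**Theorem 2 (non-existence).** *Suppose that $K(x,y)\ge x^\alpha y^\beta$ with $\alpha<0$ and $\beta\in\mathbb R$. Suppose that there is $N>1$ with $\int q(z,x,y)\,dz\ge N$ for all $x,y$. Then there is no weak solution on $[0,T)$ for any $T>0$.*

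This contains [GL, Theorem 1.8]. That result concerns $q=(\nu+2)z^\nu x^{-\nu-1}\mathbf 1_{z<x}$ with $-1<\nu\le0$, for which $N=(\nu+2)/(\nu+1)$. It excludes only mass-conserving solutions, and it assumes a finite initial moment of order greater than one.

**Theorem 3 (finite lifespan).** *Let $K=x^\alpha y^\beta+x^\beta y^\alpha$ with $\lambda=\alpha+\beta\in[0,1)$. Suppose that there is $\gamma>1$ with $\int z^\lambda q(z,x,y)\,dz\ge\gamma x^\lambda$ for all $x,y$. If a weak solution exists on $[0,T)$, then*
$$T\le\frac1{2(\gamma-1)M_\lambda(f^{in})}.$$

This is [GL, Theorem 1.5] with its constant corrected (see Section 4). Its proof is essentially theirs and is included for completeness.

### Previous work and what is new

Ernst and Pagonabarraga [EP] identified these regimes for product kernels. They also observed that the mass above a given size cannot increase. The existence proof in [GL] uses Stewart's weak $L^1$ compactness method [S], and it is the simplest earlier proof of the full theorem that I know. Later work treats non-integrable daughter distributions [GJL] and other product kernels [A]. It keeps the same structure: solve a truncated equation by a fixed-point theorem, then derive a series of uniform estimates.

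The proof below also uses weak compactness, but removes most of this structure.

| Task | In [GL] | Here |
|---|---|---|
| Approximate solutions | A well-posedness theory for a truncated equation (Section 3) | An explicit recursion |
| Mass, tails and higher moments | Truncated test functions and case analyses (Proposition 2.2, Lemmas 2.3, 2.4, 4.1) | Two direct tests in the recursion, and Tonelli's theorem |
| Number of particles | Separate arguments for $\lambda<1$ and $\lambda\ge1$ (Lemma 4.2) | Their Hölder estimate, used for all $\lambda$ |
| No concentration at size zero | A singular weight built from the data, and its propagation (Lemmas A.1, 4.3) | Inequality (10) |
| No concentration at positive sizes | A second de la Vallée Poussin function and a nonlinear estimate (Lemma 4.4) | The same inequality (10) |

The main point is the following. Only parents of size less than $r$ can put many fragments into a set of measure $r^2$. These parents themselves lie in a set of measure $r$. The modulus of uniform integrability therefore controls itself.

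Estimating integrals over small sets is a standard part of Stewart's method (see, for example, [A]). Here that estimate closes with no negative moment or auxiliary weight, even when $\alpha=0$. Passing to the limit in Euler's scheme is the classical route to Peano's theorem. Explicit time stepping is also combined with weak $L^1$ compactness in the numerical analysis of related equations on bounded size intervals [BF].

The proof of Theorem 2 replaces the negative-moment analysis in [GL, Section 7] by an iteration with piecewise linear test functions.

## 2. Proof of Theorem 1

Beyond elementary measure theory, we use only the **Dunford–Pettis theorem** [FL, Chapter 2]. A bounded set $\mathcal F\subset X$ is relatively weakly sequentially compact if and only if
$$\sup_{u\in\mathcal F}\int_{E\cup(R,\infty)}(1+x)|u|\,dx\longrightarrow0\qquad\text{as } |E|\to0 \text{ and } R\to\infty .$$
It has the following standard consequence, also used in [GL].

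**(W)** *If $u_n\rightharpoonup u$ in $X$, $g_n\to g$ pointwise and $|g_n(x)|\le C(1+x)$, then $\langle g_n,u_n\rangle\to\langle g,u\rangle$.*

Indeed, $\langle g,u_n-u\rangle\to0$. By Egorov's theorem, $g_n\to g$ uniformly on $(0,R)\setminus E$ for a set $E$ of arbitrarily small measure. The contribution of $E\cup(R,\infty)$ to $\langle g_n-g,u_n\rangle$ is uniformly small by Dunford–Pettis. This proves (W).

### Step 1. Euler's scheme

Let $F(v)=(\beta_0-2)\varrho^\lambda v^{2-\lambda}$, and let $\mu$ solve
$$\mu'=F(\mu),\qquad\mu(0)=M_0(f^{in}).$$
Separating variables shows that $\mu$ exists exactly on $[0,T_*)$. Since $F$ is positive and non-decreasing on $(0,\infty)$, we have $\mu(t)+hF(\mu(t))\le\mu(t+h)$ whenever $0\le t<t+h<T_*$.

For an integer $n\ge1$, put $K_n=\min\{K,n\}$ and $h=n^{-2}$. Define
$$u_0=f^{in},\qquad u_{k+1}=u_k+hQ_{K_n}(u_k),\qquad f_n(t)=u_{\lfloor t/h\rfloor}.$$
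Because $K_n$ is bounded and $\int(1+z)q\,dz\le\beta_0+x$, every $u_k$ belongs to $X$. For the same reason, Fubini's theorem gives
$$\langle\phi,u_{k+1}\rangle=\langle\phi,u_k\rangle+h\iint D\phi\;K_n\,u_k(x)u_k(y)\,dx\,dy\qquad\text{if }|\phi(x)|\le C(1+x). \tag{5}$$

Fix $T<T_*$ and consider $n\ge\mu(T)$. We claim that for $kh\le T$ and all $R>0$,
$$u_k\ge0,\qquad M_1(u_k)=\varrho,\qquad \int_R^\infty xu_k\,dx\le\int_R^\infty xf^{in}\,dx,\qquad M_0(u_k)\le\mu(kh). \tag{6}$$
This holds for $k=0$. Assume it for some $k$ with $(k+1)h\le T$.

- Dropping the gain term gives $u_{k+1}\ge(1-hnM_0(u_k))u_k\ge0$, since $M_0(u_k)\le n$.
- By (1), $D\phi=0$ for $\phi(x)=x$, and $D\phi\le0$ for $\phi(x)=x\mathbf 1_{x>R}$. So (5) gives the second and third assertions.
- By (1), $D1(x,y)+D1(y,x)\le\beta_0-2$. Hölder's inequality gives $M_a(u_k)\le\varrho^aM_0(u_k)^{1-a}$ for $0\le a\le1$. Symmetrizing (5) with $\phi=1$, we obtain
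$$M_0(u_{k+1})\le M_0(u_k)+h(\beta_0-2)M_\alpha(u_k)M_\beta(u_k)\le\mu(kh)+hF(\mu(kh))\le\mu((k+1)h).$$

This proves (6).

Let $A=\mu(T)+\varrho$. Since $K\le2(1+x)(1+y)$, we have for $t\le T$
$$\|f_n(t)\|_X\le A,\qquad \int K_n(x,y)f_n(t,y)\,dy\le2A(1+x). \tag{7}$$
Summing (5) gives
$$\langle\phi,f_n(t)\rangle=\langle\phi,f^{in}\rangle+\int_0^{h\lfloor t/h\rfloor}\!\!\iint D\phi\;K_n\,f_n(s,x)f_n(s,y)\,dx\,dy\,ds. \tag{8}$$
As $|D\phi|\le(\beta_0+1)\sup|\phi|$, it follows from (7) and (8) that
$$\|f_n(t)-f_n(s)\|_{L^1}\le2(\beta_0+1)A^2\big(|t-s|+n^{-2}\big),\qquad s,t\le T. \tag{9}$$

### Step 2. Weak compactness

Put $L=4\beta_0A$ and
$$\omega(r)=\sup\Big\{e^{-2Lt}\int_Ef_n(t,x)\,dx:\ n\ge\mu(T),\ 0\le t\le T,\ |E|\le r\Big\}.$$
The function $\omega$ is non-decreasing and bounded by $A$.

Let $0<r\le1$ and $|E|\le r^2$. If $x\ge r$, then $|E|\le rx$. Hence (1) and (3) give
$$D\mathbf 1_E(x,y)\le\beta_0\mathbf 1_{x<r}+\varepsilon(r).$$
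Inserting this in (8) and using (7), we find
$$\int_Ef_n(t,x)\,dx\le\int_Ef^{in}\,dx+L\int_0^t\!\!\int_0^rf_n(s,x)\,dx\,ds+2A^2T\varepsilon(r).$$
The interval $(0,r)$ has measure $r$, so the middle term is at most
$$L\,\omega(r)\int_0^te^{2Ls}\,ds\le\tfrac12e^{2Lt}\omega(r).$$
Multiplying by $e^{-2Lt}$ and taking the supremum yields
$$\boxed{\ \omega(r^2)\le\tfrac12\,\omega(r)+\sup_{|E|\le r^2}\int_Ef^{in}\,dx+2A^2T\varepsilon(r).\ } \tag{10}$$
Letting $r\to0$ gives $\omega(0+)\le\frac12\omega(0+)$. Therefore $\omega(0+)=0$.

For $R\ge1$ and any $E$ of finite measure, the tail bound in (6) gives
$$\int_{E\cup(R,\infty)}(1+x)f_n(t,x)\,dx\le(1+R)e^{2LT}\omega(|E|)+2\int_R^\infty xf^{in}\,dx .$$
Choose first $R$ large and then $|E|$ small. By Dunford–Pettis, the set $\{f_n(t):n\ge\mu(T),\ t\le T\}$ is relatively weakly sequentially compact in $X$.

### Step 3. Passage to the limit

The functions $f_n$ do not depend on $T$, and $T<T_*$ was arbitrary. By a diagonal argument, we may pass to a subsequence such that $f_n(t)$ converges weakly in $X$ for every rational $t\in[0,T_*)$.

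By (9), $\langle\phi,f_n(t)\rangle$ then converges for every $t<T_*$ and every bounded $\phi$. So all weakly convergent subsequences of $(f_n(t))$ have the same limit, and Step 2 gives
$$f_n(t)\rightharpoonup f(t)\ \text{ in }X\qquad\text{for every }t<T_*.$$
The four properties in (6) pass to weak limits in $X$:
$$f(t)\ge0,\qquad M_1(f(t))=\varrho,\qquad\int_R^\infty xf(t,x)\,dx\le\int_R^\infty xf^{in}\,dx,\qquad M_0(f(t))\le\mu(t). \tag{11}$$
By (9), $f$ is locally Lipschitz with values in $L^1$. In particular, it has a jointly measurable representative. Also $\iint Kf(s,x)f(s,y)\,dx\,dy\le2A^2$ for $s\le T$. Thus $f$ has the continuity and integrability required of a weak solution.

Fix a bounded measurable $\phi$ and $s\le T$. For each $x$, apply (W) in the variable $y$:
$$g_n(x):=\int D\phi(x,y)K_n(x,y)f_n(s,y)\,dy\ \longrightarrow\ g(x):=\int D\phi(x,y)K(x,y)f(s,y)\,dy .$$
By (7), $|g_n(x)|\le C(1+x)$ with $C$ independent of $n$ and $s$. A second application of (W) gives $\langle g_n,f_n(s)\rangle\to\langle g,f(s)\rangle$, and these numbers are bounded in absolute value by $CA$. Dominated convergence in $s$ now turns (8) into (2). Hence $f$ is a mass-conserving weak solution on $[0,T_*)$.

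Finally, for $m>1$ and $u\ge0$, Tonelli's theorem gives
$$M_m(u)=(m-1)\int_0^\infty R^{m-2}\int_R^\infty xu(x)\,dx\,dR .$$
The tail bound in (11) therefore implies $M_m(f(t))\le M_m(f^{in})$. ∎

## 3. Proof of Theorem 2

Suppose that $f$ is a weak solution on $[0,T)$, and fix $t_0\in(0,T)$. For $r>0$ put
$$\psi_r(x)=(1-x/r)_+,\qquad U_r(t)=\langle\psi_r,f(t)\rangle\le M_0(f(t)).$$
Since $\int q\,dz\ge N$ and $\int zq\,dz=x$,
$$\int\psi_{r/N}(z)\,q(z,x,y)\,dz\ge\Big(\int(1-Nz/r)\,q(z,x,y)\,dz\Big)_+\ge N\psi_r(x).$$
Also $\psi_{r/N}\le\psi_r$. Therefore
$$D\psi_{r/N}(x,y)\ge(N-1)\psi_r(x)\ge0. \tag{12}$$

Choose $R$ with $U_R(0)>0$. By (2) and (12), $U_R(t)\ge U_R(0)$, so $f(t)\ne0$ for all $t$. The continuous function $t\mapsto\int\min\{1,y^\beta\}f(t,y)\,dy$ thus has a minimum $c_0>0$ on $[0,t_0]$. Since $\alpha<0$,
$$\int K(x,y)f(t,y)\,dy\ge c_0r^\alpha\qquad\text{for }x<r,\ t\le t_0 .$$
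With $c=(N-1)c_0$, (2) and (12) now give
$$U_{r/N}(t)\ge c\,r^\alpha\int_0^tU_r(s)\,ds,\qquad t\le t_0 .$$
Apply this successively with $r=R,\,R/N,\dots,R/N^{k-1}$, starting from $U_R(t)\ge U_R(0)$. The result is
$$M_0(f(t_0))\ \ge\ U_{R/N^k}(t_0)\ \ge\ U_R(0)\,\frac{(cR^\alpha t_0)^k}{k!}\,N^{|\alpha|k(k-1)/2}.$$
Since $\log k!\le k\log k$, the right side tends to infinity with $k$. This contradicts $f(t_0)\in L^1$. ∎

**Remark.** This argument also avoids a gap in the arXiv text of [GL]. The proof of Lemma 7.1 there ends by using the convergence of $\sum_l(l+1)^{1-m}\exp(-c\,l^{-\nu-2})$, where $m<1$ and $\nu+2>0$. The terms of that series do not tend to zero. Theorem 2 shows that their non-existence statement is nevertheless correct.

## 4. Proof of Theorem 3

For $\phi(x)=x^\lambda\mathbf 1_{x<R}$, the hypothesis gives $D\phi(x,y)\ge(\gamma-1)\phi(x)$. Insert this in (2), let $R\to\infty$ by monotone convergence, and symmetrize. The arithmetic–geometric mean inequality gives $\frac12(x^\lambda+y^\lambda)K(x,y)\ge2(xy)^\lambda$, so
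$$M_\lambda(f(t))\ge\Lambda(t):=M_\lambda(f^{in})+2(\gamma-1)\int_0^tM_\lambda(f(s))^2\,ds .$$
Since $M_\lambda\le M_0+M_1$, the function $\Lambda$ is finite on $[0,T)$. It satisfies $\Lambda'\ge2(\gamma-1)\Lambda^2$ almost everywhere. Hence
$$2(\gamma-1)t\le\frac1{\Lambda(0)}-\frac1{\Lambda(t)}\le\frac1{M_\lambda(f^{in})}\qquad\text{for all }t<T.\qquad∎$$

**The constant is optimal.** Take $\alpha=\beta=0$ and $q=(2/x)\mathbf 1_{z<x}$, so that $\beta_0=4$ and $\gamma=2$. Theorem 1 gives a solution up to time $1/(2M_0(f^{in}))$, which equals the bound in Theorem 3. In particular, the factor $4$ printed in [GL, Theorem 1.5] should be $2$. The factor $\frac12$ in the weak formulation is dropped in the proof there.

**Condition (3) suffices for all three theorems.** By (1), $d\pi=(z/x)\,q(z,x,y)\,dz$ is a probability measure on $(0,x)$. Choose $r\in(0,1)$ with $\varepsilon(r)\le\frac12$. Then $\pi$ gives mass at most $\frac12$ to the interval $((1-r)x,x)$. For $0\le\lambda<1$ it follows that
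$$x^{-\lambda}\int z^\lambda q(z,x,y)\,dz=\int(z/x)^{\lambda-1}\,d\pi\ge\tfrac12+\tfrac12(1-r)^{\lambda-1}>1 .$$
This supplies $\gamma$ in Theorem 3 and, with $\lambda=0$, supplies $N$ in Theorem 2.

Thus, under (1) and (3), the kernel $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha\le\beta\le1$ has exactly three regimes, for every non-zero $0\le f^{in}\in X$:

- If $\alpha+\beta\ge1$, a global mass-conserving weak solution exists.
- If $\alpha\ge0$ and $\alpha+\beta<1$, a local mass-conserving weak solution exists, and no weak solution is global.
- If $\alpha<0$, no weak solution exists on any time interval.
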